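\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Glauber Dynamics Recovers the Spike in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

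\begin{abstract}
We study Glauber dynamics for the spiked Wigner model with a Boolean spike, at every signal-to-noise ratio $\lambda>1$. Rajaraman and Wu identified the correlation that this chain reaches at inverse temperature $\beta<1$. Their theorem needs about $N^4$ updates and assumes a conjectured mixing property of the Sherrington--Kirkpatrick (SK) model. We prove the following, with no mixing assumption.
\begin{enumerate}
\item For $1/\lambda<\beta<1$ and any initialization, the chain reaches this correlation up to $o(1)$ in $\omega(N\log^2N)$ updates, and up to $N^{-1/2+\eps}$ in $N^2$ updates. This confirms their near-linear time conjecture.
\item Annealed Glauber dynamics reaches every $\beta\le\lambda$, including the true posterior, in near-linear time and to within relative entropy $\eps N$.
\item Averaging a bounded number of annealed runs gives Bayes-optimal mean squared error up to $\eps$.
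\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

A simple way to estimate a hidden signal is to run a local Markov chain on the posterior and report its state. In experiments this matches the best message passing algorithms, even when the chain mixes exponentially slowly \cite{DKMZ11}. The spiked Wigner model is a basic setting in which to look for a proof. One observes
\[ M=W+\frac{\lambda}{N}xx^\top, \]
where $x$ is uniform on $\{\pm1\}^N$, and $W$ is an independent GOE matrix with off-diagonal variance $1/N$ and diagonal variance $2/N$. Nontrivial recovery is possible exactly when $\lambda>1$ \cite{DAM17}. Put
\[ H(\sigma)=\tfrac12\sigma^\top M\sigma,\qquad \pi_\beta(\sigma)=e^{\beta H(\sigma)}/Z_\beta,\qquad R(\sigma)=\sigma^\top x/N . \]
The posterior is $\pi_\lambda$. We run Glauber dynamics in continuous time, resampling each spin at rate one. Thus time $T$ corresponds to $NT$ updates.

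\begin{question}\label{q:main}
Does Glauber dynamics recover the spike for every $\lambda>1$? Can it do so in near-linear time, and with Bayes-optimal accuracy?
\end{question}

Rajaraman and Wu \cite{RW25} related the chain to the equations
\begin{equation}\label{eq:fp}
z=\E\tanh(\beta\lambda z+\beta\sqrt q\,g),\qquad q=\E\tanh^2(\beta\lambda z+\beta\sqrt q\,g),\qquad g\sim\mathcal N(0,1).
\end{equation}
Let $\OPT_{\beta,\lambda}$ be the largest $z$ among the solutions. For $\beta\le\lambda$ it is positive exactly when $\beta>1/\lambda$. Their main theorem gives $|R|=\OPT_{\beta,\lambda}+O(N^{-1/2+\eps})$ at a random time among the first $\widetilde O(N^{4-2\eps})$ updates. It requires $\beta<1$, and it assumes that the SK model satisfies a modified log-Sobolev inequality (MLSI) in every constant external field. That assumption is now known for $\beta<1/2$ \cite{Wan26}, which gives recovery for $\lambda>2$.

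\subsection{Main results}

Our first theorem removes the assumption and shortens the running time.

\begin{theorem}\label{thm:fixed}
Fix $\lambda>1$, $\beta\in(0,1)$ with $\beta\ne1/\lambda$, and $\eps>0$. There is a constant $C$ such that the following holds with high probability over $W$. Run Glauber dynamics $(\sigma_t)$ for $\pi_\beta$ from any initial state. For any $T\ge1$, let $\mathbf t$ be uniform on $[0,T]$. Then
\[ \E\big(|R(\sigma_{\mathbf t})|-\OPT_{\beta,\lambda}\big)^2\le C\Big(\frac{\log^2N}{T}+\frac1{N^{1-\eps}}\Big). \]
\end{theorem}

\begin{remark}
The same bound holds for the discrete-time chain at a uniform step in $[0,NT]$. Indeed, the number of updates before $\mathbf t$ is within total variation distance $O((NT)^{-1/2})$ of uniform.
\end{remark}

The posterior has $\beta=\lambda>1$. To reach it we cool in stages.

\begin{definition}[Annealed Glauber dynamics]
Given $\beta$, $n$ and $T$, start from a uniform configuration. For $j=1,\dots,n$, run Glauber dynamics for $\pi_{j\beta/n}$ for an independent uniform time in $[0,T]$. Output the final state.
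\end{definition}

\begin{theorem}\label{thm:anneal}
Fix $\lambda>1$, $0<\beta\le\lambda$ and $\eps>0$. Let $n$ be a sufficiently large constant, and let $\omega(\log^2N)\le T\le N$. With high probability over $W$, the output law $\widehat\nu$ of annealed Glauber dynamics satisfies
\[ \KL(\widehat\nu\,\|\,\pi_\beta)\le\eps N,\qquad \widehat\nu\big(\big||R|-\OPT_{\beta,\lambda}\big|>\eps\big)=o(1). \]
Moreover, $\widehat\nu$ is the sum of a measure of mass $o(1)$ and a measure bounded pointwise by $e^{\eps N}\pi_\beta$.
\end{theorem}

Let $q_*=\OPT_{\lambda,\lambda}$. The limiting minimum mean squared error for estimating the entries of $xx^\top$ is $1-q_*^2$ \cite{DAM17}.

\begin{corollary}\label{cor:bayes}
Fix $\lambda>1$ and $\eps>0$. For large constants $k$ and $n$, the outputs $\sigma^1,\dots,\sigma^k$ of independent annealed runs with $\beta=\lambda$ satisfy
\[ \limsup_{N\to\infty}\frac1{N^2}\E\Big\|\frac1k\sum_{a=1}^k\sigma^a(\sigma^a)^\top-xx^\top\Big\|_F^2\le1-q_*^2+\eps . \]
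\end{corollary}

This answers Question~\ref{q:main}. We do not prove sampling in total variation; see Section~\ref{sec:open}. Our proofs quote static estimates from two recent preprints \cite{OAI26a,OAI26b}, stated as Lemma~\ref{lem:words} and Theorem~\ref{thm:import}.

\subsection{Related work}

\paragraph{Mixing in the SK model.}
Wang \cite{Wan26} proved the MLSI in all fields for $\beta<1/2$. Boban, Li and Oveis Gharan \cite{BLO26} obtained polynomial mixing slightly beyond $1/2$. Bandeira, El Alaoui and R\"odder \cite{BER26} treated strong fields. In zero field and for all $\beta<1$, a spectral gap and cutoff are proved in \cite{OAI26a,OAI26b}, and simulated annealing is analyzed in \cite{DHMR26,HLY26}. Du, Huang, Mohanty and Rajaraman \cite{DHMR26} note that applying their result to the spiked model would require an extension to nonzero fields. We avoid proving a mixing theorem in a field.

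\paragraph{Sampling the posterior.}
Montanari and Wu \cite{MW23} sample in Wasserstein distance for large $\lambda$. Li \cite{Li26} samples in total variation for every $\lambda>1$, using a Metropolis chain whose proposals come from the Thouless--Anderson--Palmer (TAP) equations. Neither algorithm is Glauber dynamics. Paliy and Sohn \cite{PS26} study Glauber dynamics within a phase, with an application to this posterior. Their phase ordering argument uses a drift at every configuration in a band of magnetizations, which is not available for $\lambda$ near $1$.

\paragraph{Locally stationary distributions.}
This framework and its use for spiked matrices come from \cite{LMRRW24}. The reduction to \eqref{eq:fp} is from \cite{RW25}. Compared with \cite{RW25}:
\begin{enumerate}
\item[(i)] The unconditional range grows from $\lambda>2$ to the optimal $\lambda>1$.
\item[(ii)] The number of updates for accuracy $o(1)$ drops from about $N^3$ to about $N\log^2N$. For accuracy $N^{-1/2+\eps}$ it drops by a factor of about $N^2$.
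\item[(iii)] We treat Glauber dynamics for $1\le\beta\le\lambda$, where \cite{RW25} analyzes only an auxiliary chain that depends on the spike.
\end{enumerate}

\paragraph{TAP methods.}
Section~\ref{sec:stein} uses Bolthausen's iteration \cite{Bol14}. The idea of starting it at a spin configuration and controlling it by conditional-spin identities appears in \cite{OAI26a}. That paper also excludes unstable approximate TAP solutions by a local volume bound and an entropy inequality. Section~\ref{sec:tap} follows this plan, which descends from Kac--Rice computations such as \cite{FMM21}. The use of Gaussian comparison for the TAP Hessian follows Celentano \cite{Cel24}. We need versions for constant fields and for $\beta>1$, and we prove them here. Lemma~\ref{lem:lsi} adapts the localization argument of \cite{CE22,OAI26b}.

\subsection{Organization}
Section~\ref{sec:overview} outlines the proofs, Section~\ref{sec:open} lists open questions, and Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:fixed} and~\ref{sec:anneal} prove the main theorems, assuming two propositions. These are proved in Sections~\ref{sec:stein} and~\ref{sec:tap}.

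\section{Technical Overview}\label{sec:overview}

\subsection{Replacing the mixing assumption}
The measure $\pi_\beta$ is a mixture of SK measures in constant fields. The MLSI is used in \cite{RW25} to compare a locally stationary distribution with these components. It is enough to compare their means. By \cite{OAI26b}, the means are close whenever every approximate TAP solution is stable. We prove this stability in all bounded constant fields. It follows that a locally stationary distribution has correlation near $0$ or $\pm\OPT_{\beta,\lambda}$.

\subsection{Leaving the saddle}
Near correlation $0$, relative entropy may decay at only a constant rate, and it starts at order $N$. We show that the decay rate is at least proportional to the distance of the log-density from a critical level, up to a factor $\log N$. We then replace entropy by a convex functional that measures this distance on a logarithmic scale. The new functional starts at $O(\log N)$, so the time spent near the saddle is $O(\log^2N)$.

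\subsection{Cooling past $\beta=1$}
At any temperature, a sample from a locally stationary distribution determines an approximate TAP solution, provided its Onsager coefficient stays below $1$. In an explicit open region, all such solutions have the statistics \eqref{eq:fp}. Hence a shell around the replica-symmetric state has exponentially small Gibbs measure. While the chain stays inside this shell, its energy follows the replica-symmetric curve. This keeps its density below $e^{\eps N}$, which in turn keeps it away from the shell.

\section{Conjectures and open questions}\label{sec:open}

Rajaraman and Wu also conjecture that annealed Glauber dynamics samples from $\pi_\beta$, up to the Almeida--Thouless line. Theorem~\ref{thm:anneal} gives this only for $\beta\le\lambda$ and only to relative entropy $\eps N$.

\begin{question}
Does the output of annealed Glauber dynamics converge to $\pi_\lambda$ in total variation in polynomial time?
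\end{question}

One logarithm in Theorem~\ref{thm:fixed} comes from Lemma~\ref{lem:lsi}, and we expect that it can be removed.

\begin{question}
Do $O(N\log N)$ updates suffice?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
By sign symmetry we take $x=\one$. Constants $c,C$ do not depend on $N$.
\begin{itemize}
\item For vectors, $\av{u,v}=u^\top v/N$, $\av u=\av{u,\one}$ and $|u|^2=\av{u,u}$. The Euclidean norm is $\|u\|$. Functions act coordinatewise. A vector used as a matrix factor means the corresponding diagonal matrix.
\item For matrices, $\|X\|$ is the operator norm, $|X|=\|X\|_F/\sqrt N$, and $\av X=\operatorname{tr}X/N$.
\item On the cube, $\partial_jF$ is half the difference of $F$ at $\sigma_j=1$ and $\sigma_j=-1$. For a vector field, $(\nabla U)_{ij}=\partial_jU_i$.
\item Given $\beta$ and $y\in\R^N$, we write
\[ m=\tanh y,\qquad V=1-m^2,\qquad q=|m|^2,\qquad b=\beta^2(1-q). \]
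\item $J$ is $\beta W$ with its diagonal removed, and $\mu_h(\sigma)\propto\exp(\frac12\sigma^\top J\sigma+h^\top\sigma)$.
\end{itemize}
We work on the high probability event that $\|W\|\le2+o(1)$ and that the diagonal of $W$ has operator norm $o(1)$ and Frobenius norm $O(1)$. In particular $\min\pi_\beta\ge e^{-CN}$.

\subsection{Locally stationary distributions}
For a positive measure $\pi$, let $\cE_\pi(F)=\sum_i\E_\pi\operatorname{Var}_\pi(F\mid\sigma_{-i})$ and $\cD(\nu|\pi)=\cE_\pi(\sqrt{d\nu/d\pi})$. Write the conditional mean of $\sigma_i$ given $\sigma_{-i}$ as $\cos2\theta_i$, with $\theta_i\in[0,\pi/2]$. Expanding the variance gives $\cD(\nu|\pi)=\sum_i\E_\nu\sin^2(\theta_i^\nu-\theta_i^\pi)$. The angle is $\frac12$-Lipschitz in the local field. Hence
\begin{align}
\E_\nu\sum_i\big(\E_\nu[\sigma_i|\sigma_{-i}]-\E_\pi[\sigma_i|\sigma_{-i}]\big)^2&\le4\cD(\nu|\pi),\label{eq:cond}\\
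\cD(\nu|\pi')^{1/2}&\le\cD(\nu|\pi)^{1/2}+\tfrac12\big(\E_\nu\|\nabla F\|^2\big)^{1/2}\quad\text{if }\pi'\propto e^F\pi.\label{eq:tilt}
\end{align}
Let $Y$ be a noisy observation of $\sigma\sim\nu$, and let $\nu_Y,\pi_Y$ be the posteriors for the priors $\nu,\pi$. Conditioning decreases variance on average, so
\begin{equation}\label{eq:obs}
\E\,\cD(\nu_Y|\pi_Y)\le\cD(\nu|\pi).
\end{equation}
Finally, let $\nu_t$ be the law of Glauber dynamics for $\pi_\beta$. Relative entropy decays at rate at least $\cD(\nu_t|\pi_\beta)$, and $\cD$ is convex in $\nu$. As in \cite{LMRRW24}, the average $\bar\nu=\frac1T\int_0^T\nu_t\,dt$ therefore satisfies
\begin{equation}\label{eq:lsd}
\cD(\bar\nu|\pi_\beta)\le CN/T .
\end{equation}

\subsection{The fixed point equations}
For $z\ne0$, the second equation in \eqref{eq:fp} has a unique solution $q$. Let $f(z)$ be the resulting right side of the first equation, and set $f(0)=0$. Write $z_\beta=\OPT_{\beta,\lambda}$. Let $q_\beta$ be the corresponding $q$, and put $b_\beta=\beta^2(1-q_\beta)$.

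\begin{lemma}[{\cite[Sections 6 and 7]{RW25}}]\label{lem:rw}
Let $\lambda>1$ and $0<\beta\le\lambda$.
\begin{enumerate}
\item[(i)] $f$ is odd, $f(z)>z$ on $(0,z_\beta)$, and $f(z)<z$ for $z>z_\beta$. Also $b_\beta<1$.
\item[(ii)] If $\beta<1$, then $f$ has a bounded continuous derivative and $f'(0)=\beta\lambda$. If also $\beta>1/\lambda$, then $f'(z_\beta)<1$.
\item[(iii)] If $\beta<1$ and $\eps>0$, then with high probability, uniformly over $|z|\le2$, the mean of $R$ under $\mu_{\beta\lambda z\one}$ equals both $f(z)+O(N^{-1/2+\eps})$ and $(1+o(1))f(z)+o(N^{-1/2})$.
\end{enumerate}
\end{lemma}

By uniqueness, $(z_\beta,q_\beta)$ is continuous in $\beta$. Define
\[ \Psi_\beta(z)=\min_{0\le q\le1}\Big\{\E\log2\cosh(\beta\lambda z+\beta\sqrt q\,g)+\frac{\beta^2}4(1-q)^2\Big\}-\frac{\beta\lambda}2z^2 . \]
The minimizer solves the second equation in \eqref{eq:fp}, so $\Psi_\beta'(z)=\beta\lambda(f(z)-z)$. Thus $\Psi_\beta$ is maximized exactly at $\pm z_\beta$. Let $\varphi(\beta)$ be the maximum. The envelope theorem gives
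\[ \varphi'(\beta)=e(\beta):=\tfrac12\big(\beta(1-q_\beta^2)+\lambda z_\beta^2\big). \]
Guerra's bound \cite{Gue01} says that the minimum in $\Psi_\beta(z)$ is at least the expected free energy per spin of the SK model in the field $\beta\lambda z\one$. On $\{R=z\}$, $\beta H$ equals that SK Hamiltonian minus $\beta\lambda Nz^2/2$. By Gaussian concentration, for fixed $\beta$ and $\eps$, with probability $1-e^{-cN}$,
\begin{equation}\label{eq:guerra}
\sum_{\sigma:\,R(\sigma)=z}e^{\beta H(\sigma)}\le e^{N(\Psi_\beta(z)+\eps)}\qquad\text{for all }z.
\end{equation}

\subsection{Matrix words}
A \emph{word} is a product of diagonal matrices and copies of a letter $A$. To \emph{contract} two consecutive letters is to replace $AGA$ by $\beta^2\av GI$. The \emph{prediction} $\mathsf P(w)$ is the diagonal matrix obtained by summing over all noncrossing pairings of the letters, contracting innermost pairs first.

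\begin{lemma}[{\cite[Lemma 3.1]{OAI26a}}]\label{lem:words}
Let $A=\beta W$ and fix $L$. With high probability, all words $w$ of length at most $L$, with arbitrary diagonal factors of norm at most $L$, satisfy
\[ \sum_{i\ne j}w_{ij}^4\le C,\qquad\|\diag(w-\mathsf P(w))\|\le C. \]
\end{lemma}

This is the inverse-free part of the cited lemma. By scaling, it holds for all bounded $\beta$ at once. It also survives changing $A$ by a matrix of bounded Frobenius norm.

The \emph{Wick word} $[w]$ is the sum over all sets of disjoint pairs of consecutive letters of $w$, with each chosen pair contracted and given a factor $-1$. Thus
\begin{equation}\label{eq:wickrec}
AG[Aw]=[AGAw]+\beta^2\av G[w],
\end{equation}
and symmetrically on the right. By inclusion--exclusion, $\mathsf P([w]w')$ counts only pairings with no pair inside $w$. So it vanishes if $w'$ has fewer letters than $w$, and
\begin{equation}\label{eq:wick}
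\mathsf P\big([AV_{k-1}A\cdots V_1A]\,G_0AG_1A\cdots AG_k\big)=\beta^{2k}\av{G_0}\Big(\prod_{j=1}^{k-1}\av{V_jG_j}\Big)G_k .
\end{equation}

\subsection{Stable fields}
\begin{definition}
Let $\beta<1$. A field $h\in\R^N$ is \emph{$\kappa$-stable} if the following holds. Whenever $|y-h-Jm+bm|\le\kappa$, and $\Lambda$ is diagonal with $0\le\Lambda\le1+\kappa$ and $|\Lambda-V|\le\kappa$,
\[ I+\Lambda^{1/2}\big(b-J-2\beta^2mm^\top/N\big)\Lambda^{1/2}\succeq\kappa I . \]
\end{definition}

\begin{theorem}\label{thm:import}
Fix $\beta<1$.
\begin{enumerate}
\item[(a)] \cite[Section 3.1]{OAI26b} For each small $\kappa>0$ there is $C$ such that, with high probability, every $\kappa$-stable $h$ and every law $\nu$ satisfy
\[ \|\E_\nu\sigma-\E_{\mu_h}\sigma\|\le C\big(1+\cD(\nu|\mu_h)^{1/2}\big). \]
\item[(b)] \cite[Section 5]{OAI26a} For each $T_0$ there are $\kappa,a>0$ such that the following holds with high probability over $J$. Let $\sigma\sim\mu_0$, and let $B$ be an independent Brownian motion in $\R^N$. With probability at least $1-e^{-aN}$, all the fields $t\sigma+B_t$ with $t\le T_0$ are $\kappa$-stable.
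\end{enumerate}
\end{theorem}

\section{The dynamics at fixed temperature}\label{sec:fixed}

We begin with a description of approximate TAP solutions, which is proved in Section~\ref{sec:tap}.

\begin{proposition}\label{prop:tap}
Fix a compact interval $\mathcal I\subset(0,\infty)$ and constants $h_*,c_0>0$. There is $\kappa>0$ such that for every $\eps>0$ there is $\eta>0$ for which the following holds with high probability. Suppose $\beta\in\mathcal I$, $|h|\le h_*$, and $y$ satisfies
\begin{equation}\label{eq:regular}
|y-h\one-\beta Wm+bm|\le\eta,\qquad q\ge c_0,\qquad b\le1-c_0,\qquad\av{m,\beta Wm}\le2(1-c_0)q .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] The empirical law of $y$ is within $\eps$ of $\mathcal N(h,\beta^2q)$ in $2$-Wasserstein distance.
\item[(ii)] For every diagonal $0\le\Lambda\le2$ with $|\Lambda-V|\le\kappa$, and every $v$ in its range,
\[ \av{v,\Lambda^{-1}v}+b|v|^2-\av{v,\beta Wv}-2\beta^2\av{m,v}^2\ge\kappa|v|^2 . \]
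\end{enumerate}
\end{proposition}

For the rest of this section $\beta<1$, $\beta\ne1/\lambda$, and $\pi=\pi_\beta$. All statements hold with high probability over $W$.

\begin{corollary}\label{cor:stable}
For some $\kappa>0$, all fields $h\one$ with $|h|\le2\beta\lambda$ are $\kappa$-stable.
\end{corollary}
\begin{proof}
Take $c_0$ small. If $q<c_0$, then $b-J-2\beta^2mm^\top/N\succeq(1-\beta)^2-1-3c_0-o(1)$, which suffices. If $q\ge c_0$, the last two conditions in \eqref{eq:regular} are automatic. Apply (ii) to $v=\Lambda^{1/2}p$. The quadratic form in the definition of stability, evaluated at $p$, is then at least $c|v|^2$. It is also at least $|p|^2-C|v|^2$. Hence it is at least $c'|p|^2$.
\end{proof}

\subsection{Locally stationary distributions lie near fixed points}

\begin{lemma}\label{lem:oned}
\begin{enumerate}
\item[(i)] Every $\nu$ satisfies $\E_\nu\dist(R,\{0,\pm z_\beta\})^2\le C(\cD(\nu|\pi)+N^\eps)/N$.
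\item[(ii)] If $\beta>1/\lambda$, there is $r>0$ such that every $\nu$ supported on $\{|R|\le2r\}$ satisfies $1+N\E_\nu R^2\le C\cD(\nu|\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe $z=R(\sigma)+g/\sqrt{\beta\lambda N}$, where $\sigma\sim\nu$. For the prior $\pi$, the posterior is $\mu_{\beta\lambda z\one}$. Let $\cD_z$ be the quantity $\cD$ between the two posteriors. By \eqref{eq:obs}, $\E\cD_z\le\cD(\nu|\pi)$.

The density of $z$ has logarithmic derivative $\beta\lambda N(\E[R|z]-z)$. So every Lipschitz $\chi$ satisfies
\begin{equation}\label{eq:ibp}
\E\big[\chi'(z)+\beta\lambda N\chi(z)(\E[R|z]-z)\big]=0 .
\end{equation}
Corollary~\ref{cor:stable} and Theorem~\ref{thm:import}(a) give, for $|z|\le2$,
\begin{equation}\label{eq:condmean}
\big|\E[R|z]-\E_{\mu_{\beta\lambda z\one}}R\big|\le C(1+\sqrt{\cD_z})/\sqrt N .
\end{equation}
The event $|z|>2$ has exponentially small probability.

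For (i), take $\chi(z)=f(z)-z$. By \eqref{eq:condmean} and Lemma~\ref{lem:rw}(iii),
\[ \E\chi^2\le\frac CN+\frac C{\sqrt N}\,\E\big[|\chi|\,(N^{\eps/2}+\sqrt{\cD_z})\big]. \]
Hence $\E\chi^2\le C(\cD(\nu|\pi)+N^\eps)/N$. The zeros of $\chi$ are simple, so $|\chi(z)|\ge c\dist(z,\{0,\pm z_\beta\})$. Since $\E(z-R)^2=O(1/N)$, (i) follows.

For (ii), let $\zeta=\sqrt Nz$, and let $s(\zeta)$ be the logarithmic derivative of its density. Recall that $f'(0)>1$. By \eqref{eq:condmean} and Lemma~\ref{lem:rw}(iii), there are $r,\gamma,C_1>0$ with
\[ \operatorname{sgn}(\zeta)\,s(\zeta)\ge\gamma|\zeta|-C_1-C_1\sqrt{\cD_z}\qquad\text{for }|z|\le3r . \]
The event $|z|>3r$ has exponentially small probability. Let $\chi$ be the odd $C^1$ function that equals $e^{(C_1+1)\zeta}-1$ on $[0,2C_1/\gamma]$ and is affine beyond. Checking the two ranges separately gives
\[ \chi'+(\gamma|\zeta|-C_1)|\chi|\ge c(1+\zeta^2),\qquad|\chi|\le C(1+|\zeta|). \]
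Now $\E[\chi'+\chi s]=0$ yields $c\,\E(1+\zeta^2)\le C\,\E[(1+|\zeta|)\sqrt{\cD_z}]+o(1)$. Apply Cauchy--Schwarz and $\E\zeta^2\ge N\E_\nu R^2$.
\end{proof}

\subsection{An entropy bound in zero field}

\begin{lemma}\label{lem:lsi}
Every $\nu$ satisfies $\KL(\nu\|\mu_0)\le C\log N\,(1+\cD(\nu|\mu_0))$.
\end{lemma}
\begin{proof}
Let $Y_t=t\sigma+B_t$. Write $\mathbb P$ for the law with $\sigma\sim\mu_0$, and $\mathbb Q$ for the law with $\sigma\sim\nu$. The posteriors at time $t$ are $\mu_{Y_t}$ and, say, $\nu_t$.

\emph{Stability at all times.} Suppose all but $\delta N$ coordinates of $h$ have size at least $L$. Any $y$ in the definition of stability has $|y-h|\le5$. So $\av V$ and $\av\Lambda$ are as small as we like if $\delta$, $1/L$ and $\kappa$ are small. A union bound gives $\|J_{SS}\|\le C\sqrt{u\log(e/u)}$ for all $|S|\le uN$. Splitting off the coordinates where $\Lambda$ exceeds a small threshold shows that $\|\Lambda^{1/2}J\Lambda^{1/2}\|$ is small. The rank-one term has norm at most $2\av\Lambda$. Thus $h$ is $\kappa$-stable.

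For large $T_0$, this applies to all $Y_t$ with $t\ge T_0$, except with probability $e^{-cN}$. With Theorem~\ref{thm:import}(b), we get $\kappa,a>0$ such that all $Y_t$ are $\kappa$-stable with $\mathbb P$-probability at least $1-e^{-aN}$.

\emph{Localization.} Fields within distance less than $\kappa/2$ of a $\kappa$-stable field, in the norm $|\cdot|$, are $\kappa/2$-stable. Let $\tau$ be the exit time from this open set, capped at $T_1=C_2\log N$ for a large $C_2$. Let $\mathcal H$ be the relative entropy of the observations up to $\tau$. Girsanov's formula, Theorem~\ref{thm:import}(a) and \eqref{eq:obs} give
\[ \mathcal H=\frac12\E_{\mathbb Q}\int_0^\tau\|\E_{\nu_t}\sigma-\E_{\mu_{Y_t}}\sigma\|^2dt\le CT_1\big(1+\cD(\nu|\mu_0)\big). \]
Data processing gives $\mathbb Q(\tau<T_1)\le(\mathcal H+\log2)/(aN)$. By the chain rule and nonnegativity of Shannon entropy,
\[ \KL(\nu\|\mu_0)\le\mathcal H+\E_{\mathbb Q}[-\log\mu_{Y_\tau}(\sigma)]. \]

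\emph{The terminal term.} Summing over the set of flipped spins and using $\|J\|\le3$, we have
\[ -\log\mu_Y(\sigma)\le\sum_i\log\big(1+e^{2|(J\sigma)_i|+6-2\sigma_iY_i}\big). \]
The variables $\sup_t(-\sigma_iY_{t,i})$ are independent exponentials. So the event $\tau<T_1$ contributes at most $CN\,\mathbb Q(\tau<T_1)+o(1)\le C(\mathcal H+1)$.

At time $T_1$, each $\sigma_iY_i$ has law $\mathcal N(T_1,T_1)$, independently of $\sigma$. So the event $\tau=T_1$ contributes at most $1+2\E_\nu F$, where
\[ F=\sum_i\big(|(J\sigma)_i|-T_1/2\big)_+ . \]
Theorem~\ref{thm:import}(a) at $h=0$ and \eqref{eq:tilt} give $\|\E_{\mu_u}\sigma\|\le C(1+\|u\|)$. Integrating, $\log\E_{\mu_0}e^{u^\top\sigma}\le C(1+\|u\|^2)$. Therefore
\[ \E_{\mu_0}e^{4F}\le\sum_{u\in\{0,\pm1\}^N}\E_{\mu_0}e^{4u^\top J\sigma-2T_1\|u\|^2}\le e^C(1+2e^{C-2T_1})^N\le C . \]
The entropy inequality gives $2\E_\nu F\le\frac12\KL(\nu\|\mu_0)+C$. Absorbing this term finishes the proof.
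\end{proof}

\subsection{Glauber dynamics escapes the unstable fixed point}

\begin{lemma}\label{lem:escape}
Let $\beta>1/\lambda$, and let $r$ be as in Lemma~\ref{lem:oned}. From any initial state and for all $T$,
\[ \int_0^T\Pr\big(|R(\sigma_t)|\le r\big)\,dt\le C\log^2N+CT\,\frac{\log N}N . \]
\end{lemma}
\begin{proof}
Define $s_0$ by $\pi=\mu_0\,e^{\beta\lambda NR^2/2-s_0}$. Let $\nu$ be supported on $\{|R|\le2r\}$. By \eqref{eq:tilt} and Lemma~\ref{lem:oned}(ii), $1+\cD(\nu|\mu_0)\le C\cD(\nu|\pi)$. Lemma~\ref{lem:lsi} then gives
\[ \E_\nu\Big|\log\frac{d\nu}{d\pi}-s_0\Big|\le\KL(\nu\|\mu_0)+1+\frac{\beta\lambda}2N\E_\nu R^2\le C\log N\;\cD(\nu|\pi). \]
Apply this to $\nu=F^2\pi/p$, where $F\ge0$ is supported on $\{|R|\le2r\}$ and $p=\E_\pi F^2\le1$. We have $p\le C\cE_\pi(F)$ by Lemma~\ref{lem:oned}(ii), and $p\log(1/p)\le p\log N+1/N$. Hence
\begin{equation}\label{eq:loj}
\E_\pi\big[F^2(1+|\log F^2-s_0|)\big]\le C\log N\,\big(\cE_\pi(F)+1/N\big).
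\end{equation}

Put $w(s)=1/(4+|s-s_0|)$ and $G(u)=\sqrt{u\,w(\log u)}$. Define a convex function $\Phi\ge0$ by
\[ \Phi(1)=\Phi'(1)=0,\qquad\Phi''(u)=w(\log u)/u . \]
Since $|w'|\le w/4$, we have $(G')^2\le\Phi''$. By Cauchy--Schwarz, $(u-v)(\Phi'(u)-\Phi'(v))\ge(G(u)-G(v))^2$. So the density $\rho_t$ of $\sigma_t$ with respect to $\pi$ satisfies
\[ \frac d{dt}\E_\pi\Phi(\rho_t)\le-\cE_\pi(G(\rho_t)). \]
Also $\Phi\le1$ on $[0,1]$, and $\Phi(u)\le2u\log(1+\log u)$ for $u\ge1$. Since $\rho_0\le e^{CN}$, we obtain
\begin{equation}\label{eq:budget}
\int_0^\infty\cE_\pi(G(\rho_t))\,dt\le C\log N .
\end{equation}

Let $\theta:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[-r,r]$ and to $0$ outside $[-2r,2r]$. Take $F=G(\rho_t)\theta(R)$. A flip changes $\theta(R)$ by $O(1/N)$, so $\cE_\pi(F)\le2\cE_\pi(G(\rho_t))+C/N$. On $\{|R|\le r\}$, with $\ell=|\log\rho_t-s_0|$,
\[ F^2(1+|\log F^2-s_0|)\ge\rho_t\,\frac{1+(\ell-\log(4+\ell))_+}{4+\ell}\ge c\rho_t . \]
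Thus \eqref{eq:loj} gives $\Pr(|R(\sigma_t)|\le r)\le C\log N\,(\cE_\pi(G(\rho_t))+1/N)$. Integrate and use \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By \eqref{eq:lsd} and Lemma~\ref{lem:oned}(i),
\[ \E\dist(R(\sigma_{\mathbf t}),\{0,\pm z_\beta\})^2\le C(1/T+N^{-1+\eps}). \]
This is the claim when $\beta<1/\lambda$. When $\beta>1/\lambda$, use Lemma~\ref{lem:escape} and the bound
\[ (|R|-z_\beta)^2\le C\dist(R,\{0,\pm z_\beta\})^2+\mathbb 1\{|R|\le r\}.\qedhere \]
\end{proof}

\section{The dynamics of annealing}\label{sec:anneal}

Let $A$ be $\beta M$ with its diagonal removed. For a configuration $\sigma$, set $m^0=\sigma$, $b_0=0$, $y^1=A\sigma$, and for $k\ge1$,
\begin{equation}\label{eq:amp}
m^k=\tanh y^k,\qquad b_k=\beta^2(1-|m^k|^2),\qquad y^{k+1}=Am^k-b_km^{k-1}.
\end{equation}
This iteration is used only in the analysis. The next proposition is proved in Section~\ref{sec:stein}.

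\begin{proposition}\label{prop:state}
Fix a compact interval $\mathcal I\subset(0,\infty)$ and $c_0>0$. For every large enough $K_0$ and every $\eps>0$, there is $\delta>0$ such that the following holds with high probability. Let $\beta\in\mathcal I$ and $\cD(\nu|\pi_\beta)\le\delta N$. Then, outside a set of $\nu$-probability $\eps$, every $\sigma$ with $b_{K_0}\le1-2c_0$ admits a vector $y$ such that
\begin{gather*}
|m-m^{K_0}|\le C(1-c_0)^{K_0/2},\qquad|y-\beta\lambda\av m\one-\beta Wm+bm|\le\eps,\\
|R(\sigma)-\av m|\le\eps,\qquad\big|2\beta H(\sigma)/N-\av{m,\beta Wm}-\beta\lambda\av m^2-b^2/\beta^2\big|\le\eps .
\end{gather*}
The constant $C$ does not depend on $K_0$ or $\eps$.
\end{proposition}

\subsection{A barrier around the replica-symmetric state}

Fix $1/\lambda<\beta_-<\beta_+<1$. For $\beta\in[\beta_-,\lambda]$, put
\[ \Delta_\beta(m)=\big||\av m|-z_\beta\big|+\big||m|^2-q_\beta\big|+\big|\av{m,\beta Wm}-2b_\beta q_\beta\big| . \]
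On this interval $z_\beta$, $q_\beta$ and $1-b_\beta$ are bounded below. So we can choose $r,c_0>0$ with $\beta_+\le1-2c_0$ and the following property. If $\Delta_\beta(m)\le3r$, then $|\av m|\ge c_0$, and the last three conditions in \eqref{eq:regular} hold with $2c_0$ in place of $c_0$.

Fix $K_0$ so large that $|\Delta_\beta(m)-\Delta_\beta(m^{K_0})|\le r/4$ in Proposition~\ref{prop:state}. Define
\[ \Theta_\beta(\sigma)=\Delta_\beta(m^{K_0}(\sigma)). \]
The constants $r$ and $K_0$ depend only on $\lambda$. The function $\Theta_\beta$ is continuous in $\beta$, uniformly in $\sigma$ and $N$. Lemma~\ref{lem:jac} below gives $\|\nabla\Theta_\beta\|\le C/\sqrt N$.

Call $\sigma$ \emph{$(\beta,\eps)$-good} if
\[ \big||R(\sigma)|-z_\beta\big|\le\eps,\qquad|H(\sigma)/N-e(\beta)|\le\eps, \]
and, in case $\beta\ge\beta_-$, also $\Theta_\beta(\sigma)\le r/2$.

\begin{lemma}\label{lem:basin}
The following hold with high probability.
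\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $\delta>0$ such that, if $\beta\in[\beta_-,\lambda]$ and $\cD(\nu|\pi_\beta)\le\delta N$, then
$\nu(\Theta_\beta\le2r\text{ and $\sigma$ is not $(\beta,\eps)$-good})\le\eps$.
\item[(ii)] Fix $0<\beta\le\beta_+$ and $\eps>0$. Run Glauber dynamics from any state for a uniform time in $[0,T]$, where $T=\omega(\log^2N)$. The final state is $(\beta,\eps)$-good with probability $1-o(1)$.
\item[(iii)] For some $a=a(\lambda)>0$ and all $\beta\in[\beta_-,\lambda]$, we have $\pi_\beta(r\le\Theta_\beta\le3r/2)\le2e^{-aN}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Proposition~\ref{prop:state} with a very small tolerance. If $\sigma$ is not exceptional and $\Theta_\beta(\sigma)\le2r$, we obtain $y$ with $\Delta_\beta(m)\le3r$. This $y$ satisfies \eqref{eq:regular} with $h=\beta\lambda\av m$. By Proposition~\ref{prop:tap}(i), the pair $(\av m,q)$ solves \eqref{eq:fp} up to an arbitrarily small error. Gaussian integration by parts gives, to the same accuracy,
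\[ \av{m,\beta Wm}\approx\av{m,y-h\one}+bq\approx2bq . \]
The only solutions of \eqref{eq:fp} with $z\ne0$ are $(\pm z_\beta,q_\beta)$. By compactness, $\Delta_\beta(m)$ is arbitrarily small. Hence $\Theta_\beta\le r/2$ and $|R|\approx z_\beta$. Also
\[ 2\beta H/N\approx2b_\beta q_\beta+\beta\lambda z_\beta^2+b_\beta^2/\beta^2=2\beta e(\beta). \]

(ii) Here $b_{K_0}\le\beta^2\le1-2c_0$. So \eqref{eq:lsd} and Proposition~\ref{prop:state} provide $y$ with probability $1-o(1)$. The last two conditions in \eqref{eq:regular} are automatic. Thus either $q$ is arbitrarily small or Proposition~\ref{prop:tap}(i) applies. In both cases $(\av m,q)$ is close to a solution of \eqref{eq:fp}, and $\av{m,\beta Wm}\approx2bq$. For $\beta\le1/\lambda$ the only solution is $(0,0)$. For $\beta>1/\lambda$, Theorem~\ref{thm:fixed} rules out $(0,0)$. Conclude as in (i).

(iii) Let $\psi\in[0,1]$ be a Lipschitz function of $\Theta_\beta$ that equals $1$ on $[r,3r/2]$ and vanishes outside $(r/2,2r)$. Let $\nu\propto e^{aN\psi}\pi_\beta$. By \eqref{eq:tilt}, $\cD(\nu|\pi_\beta)\le Ca^2N$. For small $a$, part (i) with $\eps=1/2$ gives $\nu(\psi=0)\ge1/2$. Hence $\E_{\pi_\beta}e^{aN\psi}\le2$, and Markov's inequality finishes the proof.
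\end{proof}

\subsection{Annealing stays inside the barrier}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
We may assume $\eps<a/2$. Put $\beta_j=j\beta/n$ and $\eps'=\eps/(4\lambda)$. Let $E_j$ be the event that, for every $i\le j$, the state after stage $i$ is $(\beta_i,\eps')$-good. Let $\nu_j'$ be the law of the state after stage $j$, restricted to $E_j$. The uniform initial state is $(0,\eps')$-good with probability $1-o(1)$.

We first bound the density of $\nu_j'$, by the telescoping used in annealed importance sampling \cite{Nea01}. Set
\[ C_j=\frac{Z_{\beta_j}}{Z_0}\exp\Big(-\frac{N\beta}n\sum_{i<j}(e(\beta_i)-\eps')\Big). \]
Suppose $\nu_{j-1}'\le C_{j-1}\pi_{\beta_{j-1}}$. Since $H\ge N(e(\beta_{j-1})-\eps')$ on the support of $\nu'_{j-1}$, it follows that $\nu_{j-1}'\le C_j\pi_{\beta_j}$. Stage $j$ preserves this inequality. By induction, $\nu_j'\le C_j\pi_{\beta_j}$ for all $j$. By \eqref{eq:guerra} and $\varphi'=e$, we have $C_j\le e^{\eps N/2}$ for all $j$ once $n$ is large.

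Next we show that $\Pr(E_{j-1}\setminus E_j)=o(1)$. If $\beta_j\le\beta_+$, this is Lemma~\ref{lem:basin}(ii). Otherwise, for large $n$, we have $\beta_{j-1}\ge\beta_-$ and $|\Theta_{\beta_j}-\Theta_{\beta_{j-1}}|<r/2$. So on $E_{j-1}$, stage $j$ starts with $\Theta_{\beta_j}<r$.

The stationary chain visits the shell $\{r\le\Theta_{\beta_j}\le3r/2\}$ before time $T$ with probability at most $2(1+NT)e^{-aN}$, by Lemma~\ref{lem:basin}(iii). The probability that $E_{j-1}$ holds and our chain visits the shell is at most $C_j$ times this, which is $o(1)$. A flip changes $\Theta_{\beta_j}$ by $o(1)$, so the chain cannot jump over the shell. Thus the stage ends with $\Theta_{\beta_j}<r$, except with probability $o(1)$. Now \eqref{eq:lsd} and Lemma~\ref{lem:basin}(i) show that the final state is good, except with probability $o(1)$.

Since $n$ is constant, $\nu_n'$ has mass $1-o(1)$. This proves the claims on the correlation and the density. Convexity of relative entropy and $\min\pi_\beta\ge e^{-CN}$ give $\KL(\widehat\nu\|\pi_\beta)\le\eps N/2+o(N)$.
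\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
Take $\beta=\lambda$. The proof above shows $C_n\ge1-o(1)$. As $\eps'$ and $1/n$ were arbitrarily small, $\log Z_\lambda\ge N\varphi(\lambda)-o(N)$ with high probability. Combining this with Gaussian concentration and \eqref{eq:guerra}, for each $\delta>0$ there is $c>0$ with
\[ \E\,\pi_\lambda\big(\big||R|-q_*\big|>\delta\big)\le e^{-cN}. \]
Given $M$, the spike has law $\pi_\lambda$. So the same bound holds for the overlap of two independent posterior samples. By Markov's inequality, with high probability,
\[ \pi_\lambda^{\otimes2}\big(\big||\av{\sigma,\sigma'}|-q_*\big|>\delta\big)\le e^{-cN/2}. \]
Apply Theorem~\ref{thm:anneal} with accuracy less than $\min(\delta,c/8)$. With probability $1-o(1)$, all $|R(\sigma^a)|$ and all $|\av{\sigma^a,\sigma^{a'}}|$ with $a\ne a'$ are within $\delta$ of $q_*$. The normalized squared error is therefore
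\[ 1-\frac2k\sum_aR(\sigma^a)^2+\frac1{k^2}\sum_{a,a'}\av{\sigma^a,\sigma^{a'}}^2\le1-q_*^2+O(\delta+1/k).\qedhere \]
\end{proof}

\section{From local stationarity to TAP solutions}\label{sec:stein}

We prove Proposition~\ref{prop:state}. Since $\|A-\beta W\|_F=O(1)$, Lemma~\ref{lem:words} applies to $A$. In addition to \eqref{eq:amp}, define for $k\ge1$
\[ V_k=1-(m^k)^2,\quad\tau_k=b_k-b_{k-1},\quad S_k=m^{k-1}-m^k,\quad\Gamma_k=[AV_{k-1}A\cdots V_1A]. \]
Set $V_0=\Gamma_0=I$. Write $X\equiv Y$ if $\|X-Y\|_F\le C$ uniformly in $\sigma$. Constants may depend on the depth $k$.

\begin{lemma}\label{lem:jac}
We have $\nabla y^k\equiv\Gamma_k$, $\nabla m^k\equiv V_k\Gamma_k$, and $\|\nabla b_k\|\le C/\sqrt N$. If $\phi$ has bounded first and second derivatives, then
\[ \nabla\phi(y^k,y^{k+1},\tau_k)\equiv\phi_1\Gamma_k+\phi_2\Gamma_{k+1}, \]
where $\phi_1,\phi_2$ are its first two partial derivatives.
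\end{lemma}
\begin{proof}
We use induction, starting from $\nabla y^1=A$. Suppose $\nabla y^k\equiv\Gamma_k$. Since $\mathsf P(\Gamma_k)=0$, Lemma~\ref{lem:words} gives $\sum_{i,j}(\partial_jy_i^k)^4\le C$. So the second-order Taylor error in the chain rule has bounded Frobenius norm. This gives $\nabla m^k\equiv V_k\Gamma_k$.

In the same way $\nabla V_k$ has bounded operator norm, so $\|\nabla b_k\|\le C/\sqrt N$. Terms containing $\nabla b_k$ therefore have bounded Frobenius norm. By \eqref{eq:wickrec},
\[ \nabla y^{k+1}\equiv AV_k\Gamma_k-b_kV_{k-1}\Gamma_{k-1}=\Gamma_{k+1}. \]
The same Taylor estimate proves the statement about $\phi$.
\end{proof}

\subsection{Integration by parts at every depth}

Consider a sequence of matrices satisfying the word bounds, of temperatures in $\mathcal I$, and of laws $\nu$ with $\cD(\nu|\pi_\beta)=o(N)$. For scalar functions, write $s\simeq s'$ if $\E_\nu|s-s'|\to0$.

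\begin{lemma}\label{lem:identities}
For every fixed $k\ge1$,
\begin{gather*}
\tau_k\simeq\beta^2|S_k|^2,\qquad(\tau_{k+1}-b_{k+1}\tau_k)_+\simeq0,\\
\av\sigma\simeq\av{m^k},\qquad\av{\sigma,A\sigma}\simeq\av{m^k,Am^k}+b_k^2/\beta^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Call a vector field $U$ \emph{admissible} if $|U|+|\nabla U|\le C$ everywhere. Call a scalar $\chi$ admissible if $|\chi|+\sqrt N\|\nabla\chi\|\le C$. Then $AU$ and $\chi U$ are admissible, and $\nabla(\chi U)\equiv\chi\nabla U$. If two admissible fields have Jacobians of bounded operator norm, their inner product is an admissible scalar.

Say that a field $S$ \emph{has kernel} $F$, a matrix function of bounded operator norm, if
\[ \E_\nu\big[\av{U,S}-\av{\nabla U\,F}\big]\to0\qquad\text{for every admissible }U. \]
In that case $AS$ has kernel $FA$, and $\chi S$ has kernel $\chi F$. We will use the following rule repeatedly.
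\begin{quote}
$(*)$ If $\av{\nabla U\,F}=s+o(1)$ uniformly, and $\chi=\av{U,S}-s$ is admissible, then $\av{U,S}\simeq s$.
\end{quote}
To see this, test with $\chi U$, which gives $\E_\nu\chi^2\to0$.

\emph{The first kernel.} Write $U_i=U_i^0+\sigma_i\partial_iU_i$, with $U_i^0$ independent of $\sigma_i$. Let $\bar m_i=\E_\nu[\sigma_i|\sigma_{-i}]$. Then
\[ \E_\nu(\sigma_i-m_i^1)U_i=\E_\nu\big[(V_1)_i\,\partial_iU_i+(\bar m_i-m_i^1)(U_i^0-m_i^1\partial_iU_i)\big]. \]
Since $m_i^1=\E_{\pi_\beta}[\sigma_i|\sigma_{-i}]$, \eqref{eq:cond} shows that $S_1$ has kernel $F_1=V_1$.

\emph{Two identities.} Let $X_k=y^k-y^{k+1}-\tau_km^k$. By \eqref{eq:amp},
\begin{equation}\label{eq:X}
X_k=(A+\tau_k)S_k-b_{k-1}S_{k-1},
\end{equation}
where the last term is absent for $k=1$. Define
\[ G(y,y',\tau)=\frac1{\cosh y\cosh y'}\int_0^1\cosh(u(y-y'))\,e^{\tau(1-u^2)/2}\,du . \]
For bounded $\tau$, this function is positive and bounded, and all its derivatives are bounded. Integrating the $u$-derivative of $\sinh(u(y-y'))e^{\tau(1-u^2)/2}$ gives
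\[ \tanh y-\tanh y'=(y-y'-\tau\tanh y)\,G-\tau\,\partial_yG . \]
Let $G_k$ and $G_k'$ be $G$ and $\partial_yG$ evaluated at $(y^k,y^{k+1},\tau_k)$. Then
\begin{equation}\label{eq:S}
S_{k+1}=G_kX_k-\tau_kG_k' .
\end{equation}

\emph{The induction.} Define $Q_k=F_k(A+\tau_k)-b_{k-1}F_{k-1}$ and $F_{k+1}=Q_kG_k$. We claim that $S_k$ has kernel $F_k$. By \eqref{eq:X}, $X_k$ then has kernel $Q_k$.

The matrix $Q_k$ equals $V_1AG_1\cdots G_{k-1}A$ plus words with fewer letters. Put
\[ \widehat\tau_k=\beta^{2k}\av{V_1}\prod_{j<k}\av{V_jG_j}\ge0 . \]
By Lemma~\ref{lem:words} and \eqref{eq:wick}, up to errors of bounded Euclidean norm,
\begin{equation}\label{eq:diags}
\begin{aligned}
\diag(\Gamma_kQ_k)&=\widehat\tau_k\one,&\qquad\diag(\Gamma_{k+1}Q_k)&=0,\\
\diag(\Gamma_kF_{k+1})&=\widehat\tau_kG_k,&\qquad\diag(\Gamma_jF_k)&=0\quad(j\ge k).
\end{aligned}
\end{equation}
Assume the claim up to $k$. Rule $(*)$ gives
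\begin{equation}\label{eq:orth}
\av{m^{k-1},S_k}\simeq\widehat\tau_k/\beta^2,\qquad\av{U,S_k}\simeq0\quad\text{for }U\in\{\one\}\cup\{y^j,m^j:j\ge k\}.
\end{equation}
Since $\tau_k=\beta^2\av{m^{k-1}+m^k,S_k}$, we get $\tau_k\simeq\widehat\tau_k\simeq\beta^2|S_k|^2$.

Let $U$ be admissible. The rows of $\nabla G_k$ have bounded norm, so $G_kU$ is admissible. The product rule reads
\[ \partial_j(G_{k,i}U_i)=G_{k,i}\,\partial_jU_i+U_i\,\partial_jG_{k,i}-2\sigma_j\,\partial_jG_{k,i}\,\partial_jU_i . \]
We compute the contributions of these three terms to $\av{\nabla(G_kU)\,Q_k}$.
\begin{itemize}
\item The first contributes $\av{\nabla U\,F_{k+1}}$.
\item The second contributes $\av{U,\diag(\nabla G_k\,Q_k)}=\widehat\tau_k\av{U,G_k'}+o(1)$, by Lemma~\ref{lem:jac} and \eqref{eq:diags}.
\item The third contributes at most $\frac2N\|\nabla U\|_F\big(\sum_{i,j}(Q_k)_{ji}^2(\partial_jG_{k,i})^2\big)^{1/2}=o(1)$. Indeed, the off-diagonal part of the sum is bounded by the fourth-power estimates, and the diagonal part is bounded because $\|\diag\nabla G_k\|\le C$.
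\end{itemize}
Now test $X_k$ with $G_kU$, and use \eqref{eq:S} and $\tau_k\simeq\widehat\tau_k$. This shows that $S_{k+1}$ has kernel $F_{k+1}$, completing the induction.

\emph{Consequences.} The first assertion of the lemma is proved. The third follows by summing $\av{\one,S_j}\simeq0$.

For the second, $(*)$ and \eqref{eq:diags} give
\[ \av{y^k-y^{k+1},S_{k+1}}\simeq\widehat\tau_k\av{G_k},\qquad\av{S_{k+1},X_k}\simeq\widehat\tau_k\av{V_k}. \]
Since $y^k-y^{k+1}=X_k+\tau_km^k$, these and \eqref{eq:orth} yield
\[ \beta^2\widehat\tau_k\av{G_k}\simeq\tau_k(b_k+\tau_{k+1})=\tau_kb_{k+1}. \]
Finally, $\widehat\tau_{k+1}=\beta^2\av{V_kG_k}\widehat\tau_k\le\beta^2\av{G_k}\widehat\tau_k$.

For the fourth, \eqref{eq:orth} shows that distinct $S_j$ are asymptotically orthogonal. Hence $\av{m^i,S_j}\simeq\tau_j/\beta^2$ for all $i<j$. Using $Am^j=y^{j+1}+b_jm^{j-1}$, we get
\[ \av{m^{j-1},Am^{j-1}}-\av{m^j,Am^j}=\av{Am^{j-1}+Am^j,S_j}\simeq\frac{(b_{j-1}+b_j)\tau_j}{\beta^2}=\frac{b_j^2-b_{j-1}^2}{\beta^2}. \]
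Sum over $j\le k$.
\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Proposition~\ref{prop:state}]
Fix $K>K_0$ and $\delta'>0$. By Lemma~\ref{lem:identities} and a subsequence argument, we can choose $\delta$ so that its four relations hold to accuracy $\delta'$ for all $k\le K$, outside a set of $\nu$-probability $\eps$. Take $\sigma$ outside this set with $b_{K_0}\le1-2c_0$. We claim that
\[ b_k\le1-c_0,\qquad\tau_k\le\beta^2(1-c_0)^{k-1}+C_K\delta'\qquad(1\le k\le K). \]
We have $\tau_k\ge-\delta'$. So for $k\le K_0$ the first bound holds when $\delta'$ is small. The second follows from $\tau_{k+1}\le b_{k+1}\tau_k+\delta'$.

For $k\ge K_0$ we use induction. Since $b_{k+1}\le\beta^2$, we have $\tau_{k+1}\le\beta^2\tau_k+C\delta'$. Hence
\[ b_{k+1}\le b_{K_0}+C(1-c_0)^{K_0}+C_K\delta'\le1-c_0 \]
for large $K_0$ and small $\delta'$. The bound on $\tau_{k+1}$ follows as before.

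Thus $|S_k|\le C(1-c_0)^{k/2}+C_K\sqrt{\delta'}$. Take $y=y^K$. Summing over $k>K_0$ bounds $|m-m^{K_0}|$. By \eqref{eq:X},
\[ |y-Am+bm|=|X_K+\tau_Km^K-b_KS_K|\le C(|S_K|+|S_{K-1}|+|\tau_K|). \]
This is at most $\eps/2$ if we first take $K$ large and then $\delta'$ small. Since $\|A-\beta M\|=o(1)$, this is the required TAP equation. The other two conclusions are the last two relations of Lemma~\ref{lem:identities}.
\end{proof}

\section{Understanding approximate TAP solutions}\label{sec:tap}

We prove Proposition~\ref{prop:tap}. One bad solution produces a set of bad near-solutions with large volume. We show that the expected volume of such a set is much smaller. We need a determinant bound and a conditional Hessian bound.

\subsection{The determinant}

\begin{lemma}\label{lem:det}
For each $\delta>0$ there is $\gamma\in(0,1)$ such that the following holds with high probability. For all $\beta\in\mathcal I$ and all diagonal $0\le V\le1$ with $b=\beta^2\av V\le1-c_0$, the matrix $L=I-(\beta W-b)V$ satisfies
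\[ \frac1{2N}\log\det(L^\top L+\gamma)\le\frac{b^2}{2\beta^2}+\delta . \]
\end{lemma}
\begin{proof}
For $t\in[0,1]$, let $L_t=I-(t\beta W-t^2b)V$. Put $w_k=[(\beta WV)^k]$ and $X_K=\sum_{k=0}^Kt^kw_k$. By \eqref{eq:wick},
\[ |w_k|^2=(\beta^2\av{V^2})^k+o(1)\le\rho^{2k}+o(1),\qquad\rho=\sqrt{1-c_0}. \]
By \eqref{eq:wickrec}, $L_tX_K=I-t^{K+1}w_{K+1}+t^{K+2}bVw_K$, and similarly on the other side. So $|L_tX_K-I|+|X_KL_t-I|\le C\rho^K$.

Put $P=\gamma(L_t^\top L_t+\gamma)^{-1}$ and $Y=(L_t^\top L_t+\gamma)^{-1}L_t^\top$. Then $\|P\|\le1$, $\|L_tP\|\le\sqrt\gamma$ and $\|Y\|\le\gamma^{-1/2}$. Also $Y-X_K=Y(I-L_tX_K)-PX_K$. For $l\le K$ and any $k$, it follows that
\[ |P|\le\|X_k\|\sqrt\gamma+C\rho^k,\qquad|Y-X_K|\le C\rho^K\gamma^{-1/2}+\|X_l\|\,|P|+C\rho^l . \]
Choosing $l,k,\gamma,K$ in this order makes $|Y-X_K|$ arbitrarily small. Now
\[ \frac d{dt}\frac1{2N}\log\det(L_t^\top L_t+\gamma)=\av{Y\dot L_t},\qquad\av{X_K\dot L_t}=\frac{tb^2}{\beta^2}+o(1). \]
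In the second formula only $w_0$ and $w_1$ contribute. Integrate over $t\in[0,1]$.
\end{proof}

\subsection{The Hessian}

\begin{lemma}\label{lem:hess}
There are $\eps_0,\kappa,c>0$ with the following property. Fix a deterministic $y$ with $q\ge c_0/2$ and $b\le1-c_0/2$, whose empirical law is within $\eps_0$ of $\mathcal N(h,\beta^2q)$. Condition on any value of $Wm$ with $|y-h\one-\beta Wm+bm|\le\eps_0$. Then Proposition~\ref{prop:tap}(ii) holds at $y$, with $2\kappa$ in place of $\kappa$, with probability at least $1-e^{-cN}$.
\end{lemma}
\begin{proof}
Here $\approx$ hides errors that vanish as $\eps_0,\kappa\to0$ and $N\to\infty$. Let $\xi=(y-h\one)/(\beta\sqrt q)$. For $|v|=1$, put $\alpha=\av{m,v}/\sqrt q$ and $v^\perp=v-\alpha m/\sqrt q$. We have $\beta Wm\approx\beta\sqrt q\,\xi+bm$ and $\av{m,\beta Wm}\approx2bq$. Therefore
\[ \av{v,\beta Wv}\approx\av{v^\perp,\beta Wv^\perp}+2\alpha\beta\av{\xi,v}. \]
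The compression of $W$ to $m^\perp$ is independent of $Wm$. It suffices to show that the expectation of
\[ \sup_{v,\Lambda}\Big\{\av{v^\perp,\beta Wv^\perp}+2\alpha\beta\av{\xi,v}+2\beta^2q\alpha^2-b-\av{v,\Lambda^{-1}v}\Big\} \]
is at most $-c'$, with $c'$ independent of small $\eps_0$ and $\kappa$. Gaussian concentration then finishes the proof.

By the Sudakov--Fernique inequality, we may replace the first term by $2\beta\sqrt{1-\alpha^2}\av{g,v^\perp}$, where $g$ is a standard Gaussian vector. Note that $\av{g,v^\perp}\approx\av{g,v}$. Put
\[ u=\beta\sqrt{1-\alpha^2}\,g+\alpha\big(\beta\xi+2\beta^2\sqrt q\,m\big). \]
For $0<\theta<1/4$, completing the square bounds the resulting expression by
\[ 2\av{u,v}-\av{v,\Lambda^{-1}v}-2\beta^2q\alpha^2-b\le\Big\langle\frac\Lambda{1-\theta\Lambda}\,u^2\Big\rangle-\theta-2\beta^2q\alpha^2-b . \]
The Wasserstein assumption controls the tails of $u^2$. So we may replace $\Lambda$ by $V$, and the average by an expectation with $y\sim\mathcal N(h,\beta^2q)$.

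Let $\varrho=\beta^2\E V^2$, which is at most $1-c_0/3$. As functions of $y$, we have $V''=-2(Vm)'$ and $(Vm)'+2Vm^2=V^2$. Gaussian integration by parts then gives
\[ \E[Vu^2]\approx b+2\beta^2q\alpha^2\varrho,\qquad\E[V^2u^2]\le\varrho+C\alpha^2 . \]
So, up to vanishing errors, the bound is at most
\[ -2\beta^2q(1-\varrho)\alpha^2-\theta(1-\varrho)+C\theta\alpha^2+C\theta^2 . \]
For a small constant $\theta$, this is negative uniformly in $\alpha$.
\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Proposition~\ref{prop:tap}]
Take $\kappa$ from Lemma~\ref{lem:hess}, and assume $\eps<\eps_0/2$. We choose a small $\delta$, then $\gamma$ from Lemma~\ref{lem:det}, then $s\ll\delta\gamma$, and finally $\eta\ll\delta s$. Below, $C$ does not depend on these four parameters.

\emph{Lower bound on the volume.} Suppose $y_0$ satisfies \eqref{eq:regular} but violates (i) or (ii). Let $L$ be the matrix of Lemma~\ref{lem:det} at $y_0$. Round $(\beta,h,b(y_0))$ to a grid of mesh $\eta$, and denote the rounded values by $(\beta,h,\widehat b)$. The grid has bounded size. Put
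\[ \Phi(y)=y-h\one-(\beta W-\widehat b)\tanh y . \]
Let $\zeta\sim\mathcal N(0,(L^\top L+\gamma)^{-1})$. With probability at least $1/2$,
\[ \big||L\zeta|^2+\gamma|\zeta|^2-1\big|\le\delta,\qquad\av{\zeta^4}\le C/\gamma^2 . \]
For such $\zeta$, Taylor expansion shows that $y=y_0+s\zeta$ satisfies $|\Phi(y)|\le(1+2\delta)s$ and $|y-y_0|\le\delta$. Bounding the density of $\zeta$ by Lemma~\ref{lem:det}, these $y$ fill a volume of at least
\begin{equation}\label{eq:vol}
(2\pi es^2)^{N/2}\exp\Big(-N\Big(\frac{\widehat b^2}{2\beta^2}+C\delta\Big)\Big).
\end{equation}

For any $y$, define $w=y-h\one+bm$ and $t=\av{w,m}/(2q)-b$. The points just constructed lie in the deterministic set
\[ \mathcal Y=\big\{y:\ |y|\le C,\ \ |b-\widehat b|\le C\delta,\ \ q\ge c_0/2,\ \ b+t_+\le1-c_0/2\big\}. \]
They are also of one of two types.
\begin{enumerate}
\item[(1)] The empirical law of $y$ is at least $\eps/2$ from $\mathcal N(h,\beta^2q)$.
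\item[(2)] It is within $2\eps$ of this law, and (ii) fails at $y$ with $2\kappa$ in place of $\kappa$.
\end{enumerate}

\emph{Upper bound on the expected volume.} Fix a grid point and $y\in\mathcal Y$. The vector $\beta Wm$ is centered Gaussian with covariance $\beta^2(qI+mm^\top/N)$. Let $p$ be its density. The event $|\Phi(y)|\le(1+2\delta)s$ puts this vector in a ball of radius $(1+2\delta)s\sqrt N$. That ball lies within $C\delta$ of $w$ in the norm $|\cdot|$. So the event has probability at most $(2\pi es^2)^{N/2}e^{C\delta N}p(w)$.

Let $y'=y-tm$, and let $\phi_q$ be the density of $\mathcal N(h\one,\beta^2qI)$. The quadratic form in the exponent of $p(w)$ is
\[ |w|^2-\frac{\av{w,m}^2}{2q}=|y'-h\one|^2+q(b+t)^2 . \]
Using $b=\beta^2\av V$, we obtain
\begin{align*}
p(w)\,e^{Nb^2/(2\beta^2)}&\le\phi_q(y')\exp\Big(-Nt\av V-\frac{Nt^2}{2\beta^2}\Big)\\
&=\phi_q(y')\prod_i(1-tV_i)\cdot\exp\Big(N\av{-\log(1-tV)-tV}-\frac{Nt^2}{2\beta^2}\Big).
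\end{align*}
For $u<1$ we have $-\log(1-u)-u\le u^2/(2(1-u_+))$. Since $V^2\le V$, the last exponent is at most
\[ \frac{Nt^2}{2\beta^2}\Big(\frac b{1-t_+}-1\Big)\le-cNt^2\qquad\text{on }\mathcal Y . \]

Divide $\mathcal Y$ into boundedly many cells on which $q$ and $t$ vary by at most $\delta$. Freezing $q$ and $t$ on a cell costs a factor $e^{C\delta N}$. For frozen $t<1$, the map $y\mapsto y'$ is injective with Jacobian determinant $\prod_i(1-tV_i)$. Consider the expected volume of a cell's near-solutions, divided by \eqref{eq:vol}. We have shown that it is at most $e^{C\delta N-cNt^2}$ times the Gaussian measure of the image of the cell.

For type (1), either $|t|\ge\eps/8$, or the empirical law of $y'$ is at least $\eps/4$ from the Gaussian law. The latter event has Gaussian measure at most $e^{-c(\eps)N}$, by concentration. For type (2), Lemma~\ref{lem:hess} supplies an extra factor $e^{-cN}$.

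In every case the ratio is at most $e^{C\delta N-c(\eps)N}$. Choose $\delta$ small compared with $c(\eps)$. Markov's inequality and a union bound over the grid complete the proof.
\end{proof}

\end{document}
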